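\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[square,numbers,sort&compress]{natbib}
\usepackage[colorlinks,linkcolor=blue,anchorcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent \textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of the quasi-continuity of exit times\\ for SDEs driven by $G$-Brownian motion}
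\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. Liu, Peng and Wang proved that the exit time of a non-degenerate $G$-SDE from a bounded open set with the exterior ball condition is quasi-continuous and belongs to the space $L^1_C$. We give a short proof of their theorem. Optional stopping, applied to one classical supermartingale, shows that the exit time is close to an explicit Lipschitz functional of the path, uniformly in the measure and in the initial point. The same approximation gives a short proof of their representation formula for fully nonlinear elliptic Dirichlet problems.

\section{Introduction}

The $G$-expectation of Peng \cite{Peng} is the upper expectation of a non-dominated family of probability measures. Its natural domain is the space $L^1_C$, the completion of the bounded continuous functions. Denis, Hu and Peng \cite{DHP} showed that the elements of this space are quasi-continuous, which is not true of every bounded Borel function. Exit times are discontinuous functions of the path, so it is not clear that they belong to $L^1_C$. Song \cite{Song} gave a first positive answer, for hitting times of one-dimensional $G$-martingales.

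Liu, Peng and Wang \cite{LPW} considered the solution $X^x$ of an SDE driven by a generalized $G$-Brownian motion, and its exit time
\[
\tau^x_Q:=\inf\{t\geq0:X^x_t\notin Q\}
\]
from a bounded open set $Q\subset\R^n$. They assumed that the equation is non-degenerate and that $Q$ satisfies the exterior ball condition. Their main theorem states that $\tau^x_Q=\tau^x_{\oQ}$ quasi-surely, and that these times belong to $L^1_C$, both on the original space and on the path space of the solution, where the initial point may range over a bounded set \cite[Theorems 4.5 and 4.10, Corollary 5.2]{LPW}.

Their proof first shows that a solution started on $\partial Q$ leaves $\oQ$ at once. The equality of the two exit times is then obtained from the strong Markov property under $G$-expectation \cite{HJL}. Quasi-continuity comes from the semi-continuity of the two times, the weak compactness of the laws of the solutions, and the outer regularity of the capacity. A second moment bound and the characterization of $L^1_C$ in \cite{DHP} finish the argument. The simplest later proof that we know is due to Liu \cite{Liu}. It replaces the strong Markov property by regular conditional distributions. It keeps the semi-continuity and compactness arguments, and it also needs the quasi-continuity of $X^x$ as a process. Liu's theorem covers more general semimartingales, whose bounds may depend on the measure, and we do not treat these here. For a related restarting argument in a control setting, see Pozza \cite{Pozza}.

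The aim of this paper is to prove the full theorem of \cite{LPW} directly from the definition of $L^1_C$. Write $\tau_D(\omega)$ for the exit time of a path $\omega$ from a set $D$. If $D\supset\oQ$ is open and $\chi$ is a Lipschitz cut-off function between $\oQ$ and $D$, then
\[
\Phi(\omega):=\int_0^T\min_{s\leq t}\chi(\omega_s)\,dt
\]
is Lipschitz in $\omega$, and the three numbers $\Phi$, $\tau_Q$, $\tau_{\oQ}$ all lie in the interval $[\tau_Q\wedge T,\tau_D]$. It is therefore enough to make the expected length of this interval small. We do so by optional stopping, using the minimum of finitely many barrier functions. This one estimate gives the equality of the two exit times, their membership in $L^1_C$, and their continuity in $x$. The proof uses no Markov property, conditional distributions, weak compactness or capacity theory, and the initial point may range over all of $\R^n$.

As an application, we recover the representation of the solution of the Dirichlet problem in \cite[Theorem 5.5, Corollary 5.6]{LPW}. For this we only need to restart the equation at a deterministic time.

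The ingredients have earlier sources. The barrier is Hopf's classical one, used for exit problems by Lions and Menaldi \cite{LM} and then in \cite{LPW,Liu}. Bounding a mean exit time by a supersolution is standard (see \cite{Fre}), and minima of supersolutions are familiar from Perron's method. Mean gaps between nearby exit times were estimated in \cite{BM,BGG} for Euler schemes, and in \cite{EZ} for special hitting times under a nonlinear expectation. The idea of placing a Lipschitz functional between two hitting times appears in Bayraktar and Yao \cite{BY}. Our contribution is to combine these devices into a direct proof.

Section 2 fixes the notation, and Section 3 describes the $G$-SDEs. The main theorem is proved in Section 4. Section 5 treats the Dirichlet problem. The Appendix contains a short proof of the semimartingale property of generalized $G$-Brownian motion, so that no result of \cite{LPW} is used.

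\section{Preliminaries}

Let $\Omega_m:=C([0,\infty);\R^m)$ carry the topology of locally uniform convergence, and put $\|\omega\|_T:=\max_{t\leq T}|\omega_t|$. We denote by $\Lip(\Omega_m)$ the space of bounded functions $\Phi$ for which there are $L,T>0$ with
\[
|\Phi(\omega)-\Phi(\omega')|\leq L\|\omega-\omega'\|_T\quad\text{for all }\omega,\omega'.
\]
It is a subspace of $C_b(\Omega_m)$. For $D\subset\R^m$, set
\[
\tau_D(\omega):=\inf\{t\geq0:\omega_t\notin D\}.
\]
This is a stopping time of the canonical filtration if $D$ is open, and a Borel function if $D$ is closed. The scalar product of vectors or of matrices is written $\langle\cdot,\cdot\rangle$, and $\mathbb{S}(d)$ is the space of symmetric $d\times d$ matrices.

For a family $\cR$ of Borel probability measures on $\Omega_m$, write
\[
\hE_{\cR}[\xi]:=\sup_{R\in\cR}E_R[\xi],\qquad c_{\cR}(F):=\sup_{R\in\cR}R(F),\qquad \|\xi\|_{\cR}:=\hE_{\cR}[|\xi|].
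\]
A property holds $\cR$-quasi-surely ($\cR$-q.s.) if it holds almost surely under every $R\in\cR$. The space $L^p_C(\Omega_m,\cR)$ consists of the Borel functions that are limits of elements of $C_b(\Omega_m)$ for the norm $\hE_\cR[|\cdot|^p]^{1/p}$. A function is $\cR$-quasi-continuous if it has continuous restrictions to closed sets $F$ with $c_\cR(F^c)$ arbitrarily small. Every element of $L^1_C(\Omega_m,\cR)$ is q.s.\ equal to a quasi-continuous function \cite{DHP}.

\begin{remark}\label{elementary}
\upshape Two facts follow at once by approximation from $C_b(\Omega_m)$.
\begin{itemize}
\item[(a)] A bounded Lipschitz function of finitely many elements of $L^1_C(\Omega_m,\cR)$ belongs to $L^1_C(\Omega_m,\cR)$.
\item[(b)] If $\xi\in L^1_C(\Omega_m,\cR)$, then $R\mapsto E_R[\xi]$ is weakly continuous on $\cR$.
\end{itemize}
\end{remark}

\section{$G$-SDEs and their laws}

We work in the setting of \cite{LPW}. Let $\Theta\subset\R^{d\times d}\times\R^d$ be non-empty and compact, and let
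\[
G(A,p):=\max_{(\gamma,\mu)\in\Theta}\Big[\frac12\langle A,\gamma\gamma^T\rangle+\langle p,\mu\rangle\Big],\qquad (A,p)\in\mathbb{S}(d)\times\R^d.
\]
Let $W$ be the canonical $d$-dimensional Brownian motion under the Wiener measure $P^0$, with filtration $(\mathcal{F}^0_t)$. A \emph{control} is a progressively measurable process $\alpha=(\gamma,\mu)$ with values in $\Theta$. Let $P_\alpha$ be the law on $\Omega_d$ of $\int_0^\cdot\gamma_s\,dW_s+\int_0^\cdot\mu_s\,ds$, and let $\cP$ be the weak closure of the set of all $P_\alpha$. The $G$-expectation is $\hE:=\hE_\cP$, and the canonical process $B$ of $\Omega_d$ is called a generalized $G$-Brownian motion. We omit $\cP$ from the notation and write $c$, q.s.\ and $L^p_C(\Omega_d)$.

The following variant of \cite[Theorem 3.6]{LPW} is proved in the Appendix.

\begin{lemma}\label{semimartingale}
Under each $P\in\cP$ we have $B_t=M_t+\int_0^tm_s\,ds$, where $M$ is a continuous local martingale, $\langle B\rangle_t=\int_0^tS_s\,ds$, and, $dt\times dP$-a.e.,
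\begin{equation}\label{characteristics}
\frac12\langle A,S_t\rangle+\langle p,m_t\rangle\leq G(A,p)\quad\text{for all }(A,p)\in\mathbb{S}(d)\times\R^d.
\end{equation}
\end{lemma}

Let $b,h_{ij}=h_{ji}:\R^n\to\R^n$ and $\sigma:\R^n\to\R^{n\times d}$ be Lipschitz. The $G$-SDE is
\begin{equation}\label{SDE}
dX^x_t=b(X^x_t)\,dt+\sum_{i,j=1}^dh_{ij}(X^x_t)\,d\langle B^i,B^j\rangle_t+\sigma(X^x_t)\,dB_t,\qquad X^x_0=x.
\end{equation}
We recall how its solution is defined. By \eqref{characteristics}, $S$ and $m$ are bounded independently of $P$. Hence the classical moment inequalities for stochastic integrals hold with constants independent of $P$. The integrals are defined as limits of Riemann sums under $\hE$, and $X^x$ as the limit of the Picard iteration, as in \cite{Peng,Gao}. Thus $X^x$ has continuous paths, the components of $X^x_t$ lie in $L^2_C(\Omega_d)$, and $X^x$ is the classical solution of \eqref{SDE} under each $P\in\cP$. The usual Gronwall estimates give, for $0\leq s\leq t\leq T$,
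\begin{equation}\label{moments}
\hE\big[\|X^x-X^y\|_T\big]\leq C_T|x-y|,\qquad
\hE\Big[\sup_{s\leq r\leq t}|X^x_r-X^x_s|^4\Big]\leq C_{T,x}(t-s)^2.
\end{equation}

The generator of \eqref{SDE} is
\[
\cL v:=G\big(\sigma^TD^2v\,\sigma+H(Dv),\,\sigma^TDv\big)+\langle b,Dv\rangle,\qquad H_{ij}(Dv):=2\langle Dv,h_{ij}\rangle.
\]
For $v\in C^2_c(\R^n)$, the function $\cL v$ is continuous and bounded. By the definition of $G$, we have $\cL v=\max_{\theta\in\Theta}\cL^\theta v$, where for $\theta=(\gamma,\mu)$
\[
\cL^\theta v:=\frac12\langle a_\theta,D^2v\rangle+\langle b_\theta,Dv\rangle,\qquad
a_\theta:=\sigma\gamma\gamma^T\sigma^T,\qquad
b_\theta:=b+\sigma\mu+\sum_{i,j}(\gamma\gamma^T)_{ij}h_{ij}.
\]

Let $Y$ be the canonical process of $\Omega_n$ and $(\mathcal{G}_t)$ its filtration. In the manner of Stroock and Varadhan \cite{SV}, we describe laws through test functions.

\begin{definition}
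We denote by $\cM$ the set of probability measures on $\Omega_n$ under which $v(Y_t)-\int_0^t\cL v(Y_s)\,ds$ is a $(\mathcal{G}_t)$-supermartingale for every $v\in C^2_c(\R^n)$.
\end{definition}

\begin{lemma}\label{laws}
Let $x\in\R^n$.
\begin{itemize}
\item[(1)] For each $P\in\cP$, the law of $X^x$ under $P$ belongs to $\cM$.
\item[(2)] If $\Phi\in\Lip(\Omega_n)$, then $\Phi(X^x)\in L^1_C(\Omega_d)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $v\in C^2_c(\R^n)$. By the classical It\^o formula, $v(X^x_t)$ is a $P$-martingale plus a drift with density
\[
\frac12\langle\sigma^TD^2v\,\sigma+H(Dv),S_t\rangle+\langle\sigma^TDv,m_t\rangle+\langle b,Dv\rangle,
\]
the functions being evaluated at $X^x_t$. By \eqref{characteristics}, this density is at most $\cL v(X^x_t)$.

(2) Let $\Phi$ be Lipschitz for $\|\cdot\|_T$. Let $X^{x,N}$ be the linear interpolation of $X^x$ at the times $kT/N$. Then $\Phi(X^{x,N})\in L^1_C(\Omega_d)$ by Remark \ref{elementary}(a). Summing \eqref{moments} over the $N$ subintervals of $[0,T]$ gives $\hE[\|X^x-X^{x,N}\|_T^4]\leq16\,C_{T,x}T^2/N$. Hence $\hE[|\Phi(X^x)-\Phi(X^{x,N})|]\to0$.
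\end{proof}

\section{Quasi-continuity of the exit times}

From here on we make the assumptions of \cite{LPW}.
\begin{description}
\item[(A1)] The set $Q\subset\R^n$ is non-empty, bounded and open. For each $y\in\partial Q$ there is an open ball $U(z,r)\subset Q^c$ with $|y-z|=r$. The radius may depend on $y$.
\item[(A2)] $G$ is uniformly elliptic and $\sigma$ is non-degenerate on $\oQ$. That is, there are $\underline{\sigma},\lambda>0$ such that $\gamma\gamma^T\geq\underline{\sigma}^2I$ for all $(\gamma,\mu)\in\Theta$, and $\sigma\sigma^T\geq\lambda I$ on $\oQ$.
\end{description}
We write $\tau^x_D:=\tau_D(X^x)$. We begin with two deterministic lemmas. The exterior balls and (A2) are used only in the first.

\begin{lemma}\label{barrier}
For each $y\in\partial Q$ and $\varepsilon>0$ there is $v\in C^2_c(\R^n)$ such that
\[
v(y)<\varepsilon,\qquad\text{and}\qquad v>0,\ \ \cL v<-1\ \text{ on }\oQ.
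\]
\end{lemma}
\begin{proof}
Let $U(z,r)$ be an exterior ball at $y$, and put $g(x):=e^{-k|x-z|^2}$ with $k>0$. For $x\in\oQ$ we have $|x-z|\geq r$. Hence $g(x)\leq g(y)$, and
\begin{align*}
\cL^\theta(-g)(x)&=\big[-2k^2\langle a_\theta(x)(x-z),x-z\rangle+k\tr a_\theta(x)+2k\langle b_\theta(x),x-z\rangle\big]g(x)\\
&\leq\big[-2\underline{\sigma}^2\lambda r^2k^2+Ck\big]g(x),
\end{align*}
where $C$ does not depend on $x$, $\theta$ or $k$. Fix $k$ so that the last bracket is negative. For $\Lambda$ large, the function $\varepsilon/2+\Lambda(g(y)-g)$ satisfies the three inequalities. Multiply it by a smooth cut-off function equal to $1$ near $\oQ$.
\end{proof}

\begin{lemma}\label{sandwich}
Let $K\subset O\subset\R^n$, with $K$ compact and $O$ open, and let $T>0$. There is $\Phi\in\Lip(\Omega_n)$ such that $\tau_K\wedge T\leq\Phi\leq\tau_O\wedge T$.
\end{lemma}
\begin{proof}
Take a Lipschitz function $\chi:\R^n\to[0,1]$ equal to $1$ on $K$ and to $0$ outside $O$, and set
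\[
\Phi(\omega):=\int_0^T\min_{s\leq t}\chi(\omega_s)\,dt.
\]
The integrand is Lipschitz for $\|\cdot\|_T$, with the same constant as $\chi$. It equals $1$ for $t<\tau_K$ and $0$ for $t\geq\tau_O$.
\end{proof}

The next estimate is the main step.

\begin{proposition}\label{gap}
For each $\varepsilon>0$ there is an open set $D\supset\oQ$ such that, for all large $T$,
\[
\hE_\cM[\tau_D-\tau_Q\wedge T]\leq2\varepsilon.
\]
\end{proposition}
\begin{proof}
Since $\partial Q$ is compact, we can choose finitely many functions $v_1,\dots,v_N$ from Lemma \ref{barrier} such that $w:=\min_iv_i<\varepsilon$ on $\partial Q$. Put $C:=\max w$ and
\[
D:=\big(Q\cup\{w<\varepsilon\}\big)\cap\bigcap_{i=1}^N\{v_i>0,\ \cL v_i<-1\}.
\]
This set is open and contains $\oQ$. Moreover, $0\leq w\leq C$ on $\overline{D}$, and $w<\varepsilon$ on $D\setminus Q$.

Fix $R\in\cM$. Since $\cL v_i<-1$ on $D$, each process $v_i(Y_{t\wedge\tau_D})+t\wedge\tau_D$ is a continuous $R$-supermartingale. So is their minimum,
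\[
w(Y_{t\wedge\tau_D})+t\wedge\tau_D.
\]
Let $\kappa\leq\tau_D$ be a bounded stopping time and let $t\geq\sup\kappa$. Optional stopping gives
\[
E_R[t\wedge\tau_D-\kappa]\leq E_R[w(Y_\kappa)-w(Y_{t\wedge\tau_D})].
\]
The difference on the right vanishes on $\{\kappa=\tau_D\}$. On $\{\kappa<\tau_D\}$ we have $Y_{t\wedge\tau_D}\in\overline{D}$, where $w\geq0$. Letting $t\to\infty$, we obtain
\begin{equation}\label{key}
E_R[\tau_D-\kappa]\leq E_R\big[w(Y_\kappa)I_{\{\kappa<\tau_D\}}\big].
\end{equation}
The choice $\kappa=0$ gives $E_R[\tau_D]\leq C$. Now choose $\kappa=\tau_Q\wedge T$. On $\{\kappa<\tau_D\}$, either $Y_\kappa\in D\setminus Q$ or $\tau_D>T$. Therefore
\[
E_R[\tau_D-\tau_Q\wedge T]\leq\varepsilon+C\,R(\tau_D>T)\leq\varepsilon+C^2/T.
\]
Neither $D$ nor $C$ depends on $R$, so any $T\geq C^2/\varepsilon$ will do.
\end{proof}

We can now prove the theorem of Liu, Peng and Wang. For $K\subset\R^n$, let $\cP^K:=\{P\circ(X^x)^{-1}:P\in\cP,\ x\in K\}$.

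\begin{theorem}\label{main}
Assume (A1) and (A2).
\begin{itemize}
\item[(1)] We have $\tau_Q=\tau_{\oQ}<\infty$ $\cM$-q.s., and both times are $\|\cdot\|_\cM$-limits of elements of $\Lip(\Omega_n)$. In particular, they belong to $L^1_C(\Omega_n,\cP^K)$ for every $K\subset\R^n$.
\item[(2)] For every $x\in\R^n$ we have $\tau^x_Q=\tau^x_{\oQ}$ q.s., and both times belong to $L^1_C(\Omega_d)$.
\item[(3)] The map $x\mapsto\tau^x_Q$ is uniformly continuous from $\R^n$ to $L^1_C(\Omega_d)$.
\end{itemize}
\end{theorem}
\begin{proof}
Given $\varepsilon>0$, take $D$ and $T$ from Proposition \ref{gap}. Take $\Phi$ from Lemma \ref{sandwich} for the pair $\oQ\subset D$. Then $\tau_Q$, $\tau_{\oQ}$ and $\Phi$ all lie between $\tau_Q\wedge T$ and $\tau_D$. Hence they are $\cM$-q.s.\ finite, and
\begin{equation}\label{approx}
\|\tau_{\oQ}-\tau_Q\|_\cM\leq2\varepsilon,\qquad\|\tau_Q-\Phi\|_\cM\leq2\varepsilon.
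\end{equation}
Since $\varepsilon$ is arbitrary and $\cP^K\subset\cM$ by Lemma \ref{laws}(1), this proves (1). It also shows that $\tau^x_Q=\tau^x_{\oQ}$ q.s.\ and that $\hE[|\tau^x_Q-\Phi(X^x)|]\leq2\varepsilon$ for every $x$. So (2) follows from Lemma \ref{laws}(2). Finally, if $L$ is the Lipschitz constant of $\Phi$, then \eqref{moments} gives $\hE[|\tau^x_Q-\tau^y_Q|]\leq4\varepsilon+LC_T|x-y|$. This proves (3).
\end{proof}

\begin{remark}
\upshape Theorem \ref{main} provides quasi-continuous versions of the exit times. On $\Omega_n$, the functions $\tau_Q$ and $\tau_{\oQ}$ are themselves quasi-continuous, as the same argument shows.

In the proof of Proposition \ref{gap}, the set $\oQ\cap\{w\geq\varepsilon\}$ is a compact subset of $Q$. Let $D'$ be an open neighbourhood of it with $\overline{D'}\subset Q$. Then $w<\varepsilon$ on $D\setminus D'$, so the estimate holds with $\tau_{D'}$ in place of $\tau_Q$. Take $\varepsilon=4^{-k}$ and a large $T_k\geq k$. Lemma \ref{sandwich}, applied to $\overline{D'}\subset Q$ and to $\oQ\subset D$, gives $\Phi_k^\pm\in\Lip(\Omega_n)$ with
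\[
\Phi_k^-\leq\tau_Q\wedge T_k\leq\tau_{\oQ}\wedge T_k\leq\Phi_k^+,\qquad\|\Phi_k^+-\Phi_k^-\|_\cM\leq2\cdot4^{-k}.
\]
The set $F_j:=\{\tau_Q\leq j\}\cap\bigcap_{k\geq j}\{\Phi_k^+-\Phi_k^-\leq2^{-k}\}$ is closed, and Markov's inequality gives $c_\cM(F_j^c)\leq\|\tau_Q\|_\cM/j+2^{2-j}$. On $F_j$ the two exit times are equal, and they are the uniform limit of the continuous functions $\Phi^+_k$.
\end{remark}

\section{Application to the Dirichlet problem}

Let $\varphi\in C(\partial Q)$ and $f\in C(\oQ)$, and extend both to elements of $C_c(\R^n)$. Define
\[
\xi:=\varphi(Y_{\tau_Q})-\int_0^{\tau_Q}f(Y_s)\,ds,\qquad u(x):=\hE[\xi(X^x)],\quad x\in\R^n,
\]
with $\xi:=0$ on $\{\tau_Q=\infty\}$. The values of $u$ on $\oQ$ do not depend on the extensions. We first show that $\xi$ inherits the approximation property of $\tau_Q$.

\begin{lemma}\label{payoff}
The functional $\xi$ is a $\|\cdot\|_\cM$-limit of elements of $\Lip(\Omega_n)$.
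\end{lemma}
\begin{proof}
Since $\|\xi\|_\cM\leq\|\varphi\|_\infty+\|f\|_\infty\|\tau_Q\|_\cM$ and $\xi$ is linear in $(\varphi,f)$, we may assume that $\varphi,f\in C^2_c(\R^n)$. Let $R\in\cM$ and let $\kappa$ be a bounded stopping time. For $v\in C^2_c(\R^n)$, write $\Delta v:=v(Y_{\kappa+s})-v(Y_\kappa)$. The supermartingale property for $v$ and $-v$ gives $|E_R[\Delta v\,|\,\mathcal{G}_\kappa]|\leq C_vs$. Since $(\Delta\varphi)^2=\Delta(\varphi^2)-2\varphi(Y_\kappa)\Delta\varphi$, we get $E_R[(\Delta\varphi)^2]\leq Cs$, with $C$ independent of $R$ and $\kappa$. By Fatou's lemma, this also holds for $\kappa=\tau_Q$.

For $\eta>0$, put
\[
J_t:=\frac1\eta\int_t^{t+\eta}\varphi(Y_s)\,ds-\int_0^tf(Y_s)\,ds.
\]
The preceding bound gives $\|\xi-J_{\tau_Q}\|_\cM\leq\sqrt{C\eta}$. The map $t\mapsto J_t$ is Lipschitz with constant $L_\eta:=2\|\varphi\|_\infty/\eta+\|f\|_\infty$. The functions $J_t$, $t\leq T$, are uniformly bounded and uniformly Lipschitz for $\|\cdot\|_{T+\eta}$. So, for the functional $\Phi$ in \eqref{approx}, which takes values in $[0,T]$, we have $J_\Phi\in\Lip(\Omega_n)$ and
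\[
\|\xi-J_\Phi\|_\cM\leq\sqrt{C\eta}+2\varepsilon L_\eta.
\]
Choose first $\eta$ and then $\varepsilon$ small.
\end{proof}

The next fact is immediate from the definition of $\cM$.
\begin{description}
\item[(S)] If $R\in\cM$, $F\in\mathcal{G}_t$ and $R(F)>0$, then the law of $Y_{t+\cdot}$ under $R(\cdot\,|\,F)$ belongs to $\cM$.
\end{description}

\begin{lemma}\label{markov}
The function $u$ is bounded and continuous. For all $x\in\R^n$ and $t\geq0$,
\[
\hE[\xi(X^x_{t+\cdot})]=\hE[u(X^x_t)].
\]
\end{lemma}
\begin{proof}
For $\Psi\in\Lip(\Omega_n)$, the function $\psi(y):=\hE[\Psi(X^y)]$ is bounded, and it is Lipschitz by \eqref{moments}. By Lemma \ref{laws}(1) and (S), both $\|u-\psi\|_\infty$ and $\hE[|\xi-\Psi|(X^x_{t+\cdot})]$ are at most $\|\xi-\Psi\|_\cM$. In view of Lemma \ref{payoff}, $u$ is bounded and continuous, and it is enough to prove
\begin{equation}\label{lipmarkov}
\hE[\Psi(X^x_{t+\cdot})]=\hE[\psi(X^x_t)].
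\end{equation}

This is the classical dynamic programming argument for a Lipschitz payoff. By Lemma \ref{laws}(2) and Remark \ref{elementary}(b), the suprema defining $\psi$ and the two sides of \eqref{lipmarkov} can be taken over the measures $P_\alpha$. Under $P_\alpha$, the process $X^x$ has the law of the solution $X^{x,\alpha}$ of
\[
dX_s=b_{\alpha_s}(X_s)\,ds+\sigma(X_s)\gamma_s\,dW_s,\qquad X_0=x.
\]
Put $V(y,\alpha):=E_{P^0}[\Psi(X^{y,\alpha})]$. Then $\psi=\sup_\alpha V(\cdot,\alpha)$, and $V(\cdot,\alpha)$ is Lipschitz uniformly in $\alpha$. The coefficients are Lipschitz and of linear growth, uniformly in the control. For such equations one has the standard conditioning formula (see \cite[Theorem 2.2]{CTT})
\begin{equation}\label{conditioning}
E_{P^0}[\Psi(X^{x,\alpha}_{t+\cdot})\,|\,\mathcal{F}^0_t](\omega)=V\big(X^{x,\alpha}_t(\omega),\alpha^{t,\omega}\big)\quad\text{for $P^0$-a.e.\ }\omega.
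\end{equation}
Here $\alpha^{t,\omega}_s(\omega')$ is the value of $\alpha_{t+s}$ on the path that follows $\omega$ up to time $t$ and then has the increments of $\omega'$. Since $V\leq\psi$, this gives ``$\leq$'' in \eqref{lipmarkov}.

Conversely, fix $\alpha$ and $\eta>0$. Partition $\R^n$ into countably many Borel sets $U_j$ of diameter at most $\eta$. Choose a control $\alpha^j$ that is $\eta$-optimal at one point of $U_j$. Then $V(\cdot,\alpha^j)\geq\psi-C\eta$ on $U_j$, with $C$ independent of $j$ and $\eta$. Let $\tilde\alpha:=\alpha$ on $[0,t]$, and for $s>0$ let $\tilde\alpha_{t+s}:=\alpha^j_s(W_{t+\cdot}-W_t)$ on $\{X^{x,\alpha}_t\in U_j\}$. By \eqref{conditioning},
\[
E_{P^0}[\Psi(X^{x,\tilde\alpha}_{t+\cdot})]\geq E_{P^0}[\psi(X^{x,\alpha}_t)]-C\eta,
\]
which gives ``$\geq$''.
\end{proof}

A continuous function $u$ satisfies $\cL u\geq f$ in $Q$ in the viscosity sense if $\cL\phi(x)\geq f(x)$ whenever $\phi\in C^2_c(\R^n)$ and $u-\phi$ has a local maximum, equal to $0$, at $x\in Q$. The inequality $\cL u\leq f$ is defined in the same way with local minima. A viscosity solution satisfies both.

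\begin{theorem}\label{PDE}
Assume (A1) and (A2). The function
\[
u(x)=\hE\Big[\varphi(X^x_{\tau^x_Q})-\int_0^{\tau^x_Q}f(X^x_s)\,ds\Big]
\]
is the unique viscosity solution in $C(\oQ)$ of
\[
\cL u=f\ \text{ in }Q,\qquad u=\varphi\ \text{ on }\partial Q.
\]
For each $x$, the supremum over $\cP$ that defines $u(x)$ is attained.
\end{theorem}
\begin{proof}
Continuity was proved in Lemma \ref{markov}, and the boundary condition is clear. Lemmas \ref{laws} and \ref{payoff} give $\xi(X^x)\in L^1_C(\Omega_d)$. The set $\cP$ is weakly compact by Kolmogorov's tightness criterion, so the supremum is attained by Remark \ref{elementary}(b). Two steps remain.

\emph{1. The equation.} Fix $x\in Q$ and let $t\downarrow0$. By \eqref{moments},
\begin{equation}\label{short}
c(\tau^x_U\leq t)=O(t^2)\quad\text{for every open set }U\ni x.
\end{equation}
In particular, $\hE[|\int_0^tg(X^x_s)\,ds-tg(x)|]=o(t)$ for every $g\in C_b(\R^n)$.

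Let $F:=\{\tau^x_Q\leq t\}$. Outside $F$ we have, q.s.,
\[
\xi(X^x)+\int_0^tf(X^x_s)\,ds=\xi(X^x_{t+\cdot}).
\]
On $F$ the left side is bounded by $\|\varphi\|_\infty+t\|f\|_\infty$. For the right side, (S) gives $E_P[|\xi(X^x_{t+\cdot})|I_F]\leq\|\xi\|_\cM P(F)$ for every $P\in\cP$. Hence \eqref{short} and Lemma \ref{markov} yield
\begin{equation}\label{uexp}
\hE[u(X^x_t)]=u(x)+tf(x)+o(t).
\end{equation}
For $\phi\in C^2_c(\R^n)$ we also have
\begin{equation}\label{phiexp}
\hE[\phi(X^x_t)]=\phi(x)+t\cL\phi(x)+o(t).
\end{equation}
Here ``$\leq$'' follows from Lemma \ref{laws}(1). For ``$\geq$'', apply It\^o's formula under a constant control $\theta$ with $\cL^\theta\phi(x)=\cL\phi(x)$.

Suppose that $u-\phi$ has a local maximum equal to $0$ at $x$. Since $u$ and $\phi$ are bounded, \eqref{short} gives $\hE[u(X^x_t)]\leq\hE[\phi(X^x_t)]+O(t^2)$. Comparing \eqref{uexp} with \eqref{phiexp}, we get $f(x)\leq\cL\phi(x)$. At a local minimum both inequalities are reversed.

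\emph{2. Uniqueness.} As in \cite{LPW}, we use the comparison theorem of \cite{CIL}. The coefficients $\sigma\gamma$ and $b_\theta$ are Lipschitz uniformly in $\theta$, so it applies in the following form \cite[Theorem 3.3, Example 3.6 and Section 5.C]{CIL}. Let $\eta>0$, and let $u_1,u_2\in C(\oQ)$ satisfy $\cL u_1\geq f$ and $\cL u_2\leq f-\eta$ in the viscosity sense. If $u_1\leq u_2$ on $\partial Q$, then $u_1\leq u_2$ on $\oQ$.

Now let $u_1,u_2$ be two solutions of the Dirichlet problem, and let $v$ be any function from Lemma \ref{barrier}. Since $\cL$ is sublinear, $\cL(u_2+\eta v)\leq f-\eta$ in the viscosity sense. Hence $u_1\leq u_2+\eta v$. Let $\eta\to0$, and then exchange $u_1$ and $u_2$.
\end{proof}

\section*{Appendix: Proof of Lemma \ref{semimartingale}}

\begin{proof}
For smooth $q:\R^d\to\R$, set
\[
N^q_t:=q(B_t)-\int_0^tG\big(D^2q(B_s),Dq(B_s)\big)\,ds.
\]
Suppose first that $q$ has compact support. Let $s<t$, and let $\zeta\in C_b(\Omega_d)$ be non-negative and depend only on the path up to time $s$. It\^o's formula gives $E_P[\zeta(N^q_t-N^q_s)]\leq0$ when $P=P_\alpha$. The integrand is bounded and continuous, so this inequality holds for every $P\in\cP$. Thus $N^q$ is a supermartingale under every $P\in\cP$.

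Fix $P\in\cP$. Stopping at the exit times from large balls shows that $N^q$ is a continuous local supermartingale for every smooth $q$. By the Doob--Meyer theorem, it is a semimartingale with non-increasing finite variation part. The choices $q(y)=\pm y_i$ show that $B$ is a semimartingale whose finite variation part is Lipschitz in time. So $B_t=M_t+\int_0^tm_s\,ds$ with $m$ bounded.

Next take $q(y)=\frac12\langle Ay,y\rangle+\langle p,y\rangle$. It\^o's formula gives the inequality of measures
\[
\frac12\langle A,d\langle B\rangle_t\rangle+\langle AB_t+p,m_t\rangle\,dt\leq G(A,AB_t+p)\,dt.
\]
The case $A=I$ shows that $\tr\langle B\rangle$, and hence $\langle B\rangle$, is absolutely continuous. Let $S$ be the density of $\langle B\rangle$. Outside one $dt\times dP$-null set,
\[
\frac12\langle A,S_t\rangle+\langle AB_t+p,m_t\rangle\leq G(A,AB_t+p)
\]
holds for all rational $(A,p)$, and by continuity for all $(A,p)$. Replacing $p$ by $p-AB_t$ gives \eqref{characteristics}.
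\end{proof}

\end{document}
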